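\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dep}{dep}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\rto}{\rightsquigarrow}

\begin{document}

\title[The sum formula for polynomial multiple zeta values]{A short proof of the sum formula for polynomial multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Hirose, Murahara, and Saito found a sum formula for polynomial multiple zeta(-star) values that contains both the classical and the symmetric sum formulas.
 We give a short self-contained proof of their theorem.
 After truncation, the star and non-star generating functions both reduce to one finite sum, whose limit is found by telescoping.
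 The proof needs no Hopf algebra, no Schur multiple zeta values, and no previously known sum formula or hypergeometric summation theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Multiple zeta(-star) values and their regularization}
Let $\bk=(k_1,\dots,k_r)$ be an \emph{index}, that is, a possibly empty tuple of positive integers.
The numbers $\lvert\bk\rvert=k_1+\dots+k_r$ and $\dep\bk=r$ are called its \emph{weight} and \emph{depth}.
For a positive integer $N$, put
\[
 \zeta_{\le N}(\bk)=\sum_{1\le m_1<\dots<m_r\le N}\frac{1}{m_1^{k_1}\dotsm m_r^{k_r}},\qquad
 \zeta_{\le N}^{\star}(\bk)=\sum_{1\le m_1\le\dots\le m_r\le N}\frac{1}{m_1^{k_1}\dotsm m_r^{k_r}},
\]
both sums being $1$ when $r=0$.
If $\bk$ is \emph{admissible}, meaning that $r=0$ or $k_r\ge2$, then they converge as $N\to\infty$ to the \emph{multiple zeta value} $\zeta(\bk)$ and the \emph{multiple zeta-star value} $\zeta^{\star}(\bk)$.
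We write $\mathcal{Z}$ for the $\mathbb{Q}$-algebra generated by these real numbers.

The \emph{harmonic regularization} of Ihara, Kaneko, and Zagier~\cite{IKZ06} assigns a value $\zeta(\bk)\in\mathcal{Z}[T]$ to every index, in such a way that $\zeta(1)=T$ and the rule for multiplying the sums $\zeta_{\le N}$ remains true for $\zeta$.
We need only the following case of this rule, which already determines the extension:
\begin{equation}\label{eq:harmonic}
 \zeta(1)\zeta(\bk)=\sum_{i=0}^{r}\zeta(k_1,\dots,k_i,1,k_{i+1},\dots,k_r)+\sum_{i=1}^{r}\zeta(k_1,\dots,k_i+1,\dots,k_r).
\end{equation}
Just as for the truncated sums, $\zeta^{\star}(\bk)$ is the sum of the values of $\zeta$ at the indices obtained from $\bk$ by changing any subset of the commas into plus signs.

\subsection{Polynomial multiple zeta(-star) values}
Hirose, Murahara, and Saito~\cite{HMS20} introduced the \emph{polynomial multiple zeta value}
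\[
 \zeta_{x,y}(\bk)=\sum_{i=0}^{r}\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1})x^{k_1+\dots+k_i}y^{k_{i+1}+\dots+k_r}\in\mathcal{Z}[T][x,y].
\]
The same expression with $\zeta^{\star}$ in place of $\zeta$ defines $\zeta_{x,y}^{\star}(\bk)$.
The choice $(x,y)=(1,0)$ returns the multiple zeta(-star) values.
The choice $(x,y)=(1,-1)$, followed by reduction modulo $\zeta(2)$, gives the symmetric multiple zeta(-star) values of Kaneko and Zagier.

\subsection{Main theorem}
We are concerned with the generating functions
\begin{align*}
 G&=\sum_{\substack{\bk,\bl\\a\ge2}}\zeta_{x,y}(\bk,a,\bl)A^{\dep\bk}B^{\dep\bl}W^{\lvert\bk\rvert+a+\lvert\bl\rvert},\\
 G^{\star}&=\sum_{\substack{\bk,\bl\\a\ge2}}\zeta_{x,y}^{\star}(\bk,a,\bl)A^{\dep\bk}B^{\dep\bl}W^{\lvert\bk\rvert+a+\lvert\bl\rvert},
\end{align*}
in which $\bk$ and $\bl$ range over all indices.
Put
\[
 \psi_1(W)=\sum_{k=2}^{\infty}\zeta(k)W^{k-1},\qquad
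 \Gamma_1(W)=\exp\Biggl(\sum_{k=1}^{\infty}\frac{\zeta(k)}{k}W^k\Biggr),
\]
and abbreviate $\Gamma_1(xW)\Gamma_1(yW)$ to $\Gamma_{x,y}(W)$.

\begin{thm}[Main theorem; Hirose, Murahara, and Saito~\cite{HMS22}]\label{thm:main}
 The following identities hold in $\mathcal{Z}[T][x,y][A,B][[W]]$:
 \begin{align*}
  G&=\frac{yW}{1-B}\bigl(\psi_1(y(1-A)W)-\psi_1(y(B-A)W)\bigr)\frac{\Gamma_{x,y}(W)}{\Gamma_{x,y}((1-A)W)}\\
  &\quad+\frac{xW}{1-A}\bigl(\psi_1(x(1-B)W)-\psi_1(x(A-B)W)\bigr)\frac{\Gamma_{x,y}(W)}{\Gamma_{x,y}((1-B)W)},\\
  G^{\star}&=\frac{yW}{1+A}\bigl(\psi_1(y(1+B)W)-\psi_1(y(B-A)W)\bigr)\frac{\Gamma_{x,y}((1+A)W)}{\Gamma_{x,y}(W)}\\
  &\quad+\frac{xW}{1+B}\bigl(\psi_1(x(1+A)W)-\psi_1(x(A-B)W)\bigr)\frac{\Gamma_{x,y}((1+B)W)}{\Gamma_{x,y}(W)}.
 \end{align*}
\end{thm}

The theorem includes the sum formula of Granville~\cite{Gra97} and Zagier, as well as its symmetric analogue due to Murahara~\cite{Mur15}.

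\subsection{Relationship with earlier work}
The original proof (we refer to the 2020 preprint of \cite{HMS22}) takes place in the Hopf algebra of indices.
It constructs elements corresponding to the Schur multiple zeta values of anti-hook type, computes their antipodes, and establishes a chain of alternating convolution identities.
It then quotes the anti-hook sum formula of Bachmann, Kadota, Suzuki, Yamamoto, and Yamasaki~\cite{BKSYY}.
We know of no other proof of the full theorem.

We instead regard a truncated polynomial multiple zeta(-star) value as a single nested sum over the list
\[
 \frac{x}{1},\frac{x}{2},\dots,\frac{x}{N},\frac{y}{N},\dots,\frac{y}{2},\frac{y}{1}.
\]
The algebraic part of the proof then amounts to summing geometric series (Section~\ref{sec:finite}).
The analytic part amounts to the telescoping identity~\eqref{eq:telescope}, which also yields the anti-hook sum formula (Remark~\ref{rem:schur}).

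The ingredients have the following sources.
For $(x,y)=(1,-1)$, the list above is Kontsevich's order (see \cite[Section~3.1]{HST26}).
The description of regularized values by truncated sums is taken from \cite{IKZ06}.
The work closest in method is that of Maesaka and Ono~\cite{MO26}; see also Kawamura, Maesaka, and Ono~\cite{KMO24}.
To prove a different identity, for symmetric values modulo $\pi^2$, Maesaka and Ono write a truncated generating function with a distinguished component as a finite product times a hypergeometric partial sum.
They then regularize, split the symmetric value at that component, and invoke Dougall's bilateral summation.
The computations in Section~\ref{sec:finite} are of the same kind, and the case $y=0$ of Lemma~\ref{lem:split} is a specialization of \cite[Lemma~2.1]{MO26}.
Finally, Lemma~\ref{lem:norlund} is a power series form of N\"orlund's expansion of a difference of digamma values (see \cite[Section~1]{AF25}).
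We prove it by telescoping in the manner of Wilf and Zeilberger, using a deformation of the connector $m!\,n!/(m+n)!$ of Seki and Yamamoto~\cite{SY19}.
Our contribution is to assemble these ideas into a direct proof of both identities in Theorem~\ref{thm:main}, with $x$, $y$, and $T$ arbitrary.

\section{Regularized limits}
\subsection{Regularized limits of truncated multiple zeta(-star) values}
Put $H_N=1+1/2+\dots+1/N$.

\begin{defn}
 For a real sequence $(c_N)$ and a polynomial $c\in\mathbb{R}[T]$, we write $c_N\rto c$ if
 \[
  c_N=c(H_N)+O(H_N^J/N)\qquad(N\to\infty)
 \]
 for some $J\ge0$.
 For formal power series in several variables, $\rto$ is understood coefficientwise, with $J$ and the implied constant depending on the coefficient.
\end{defn}

The limit $c$ is unique, because $H_N\to\infty$ and $H_N^J/N\to0$.
The relation $\rto$ clearly respects sums and products of sequences.
It therefore respects every operation on power series for which each coefficient of the result is a fixed polynomial in finitely many coefficients of the inputs.
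This covers multiplication, inversion of series with constant term $1$, and exponentiation and substitution of series with constant term $0$.

Define
\[
 P_N(u)=\prod_{m=1}^{N}\Bigl(1-\frac{u}{m}\Bigr),\qquad P_0(u)=1.
\]
The next lemma is standard, and we include its proof for completeness.

\begin{lem}[cf.\ Ihara, Kaneko, and Zagier~\cite{IKZ06}]\label{lem:reg}
 For every index $\bk$, we have $\zeta_{\le N}(\bk)\rto\zeta(\bk)$ and $\zeta_{\le N}^{\star}(\bk)\rto\zeta^{\star}(\bk)$.
 Moreover, $P_N(u)\rto\Gamma_1(u)^{-1}$.
\end{lem}

\begin{proof}
 If $\bk$ is admissible of depth $r\ge1$, then
 \[
  0\le\zeta(\bk)-\zeta_{\le N}(\bk)\le\sum_{m>N}\frac{H_m^{r-1}}{m^2}=O(H_N^{r-1}/N).
 \]
 If $(\bk,1)$ ends in exactly $s$ ones, then it occurs $s$ times on the right-hand side of \eqref{eq:harmonic}, and all other indices there end in fewer than $s$ ones, as does $\bk$.
 Since \eqref{eq:harmonic} also holds for $\zeta_{\le N}$ and $\zeta_{\le N}(1)=H_N\rto T$, induction on $s$ gives the first assertion.
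 The second follows by linearity, and the third from $P_N(u)=\exp\bigl(-\sum_{k\ge1}\zeta_{\le N}(k)u^k/k\bigr)$.
\end{proof}

\subsection{A telescoping sum}
Define
\[
 S_N(u,v)=\sum_{m=1}^{N}\frac{P_{m-1}(u)}{m^2P_m(v)}\in\mathbb{Q}[[u,v]].
\]

\begin{lem}[N\"orlund's expansion]\label{lem:norlund}
 We have
 \[
  S_N(u,v)\rto\frac{\psi_1(v)-\psi_1(v-u)}{u}.
 \]
\end{lem}

\begin{proof}
 For positive integers $m$ and $n$, put
 \[
  f(m,n)=\frac{(1-u)(2-u)\dotsm(m-1-u)}{(n-v)(n+1-v)\dotsm(n+m-1-v)}.
 \]
 Raising $n$ by $1$ multiplies $f(m,n)$ by $(n-v)/(m+n-v)$, and raising $m$ by $1$ multiplies it by $(m-u)/(m+n-v)$.
 Hence
 \begin{equation}\label{eq:telescope}
  \frac{f(m,n)-f(m,n+1)}{m}=\frac{f(m,n)}{m+n-v}=\frac{f(m,n)-f(m+1,n)}{n+u-v}.
 \end{equation}
 Sum over $1\le m,n\le N$.
 Since $f(m,1)=P_{m-1}(u)/(mP_m(v))$ and $f(1,n)=1/(n-v)$, we obtain
 \begin{equation}\label{eq:summed}
  S_N(u,v)-\sum_{m=1}^{N}\frac{f(m,N+1)}{m}
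  =\sum_{n=1}^{N}\frac{1}{(n-v)(n+u-v)}-\sum_{n=1}^{N}\frac{f(N+1,n)}{n+u-v}.
 \end{equation}

 To bound the two sums involving $f$, write
 \[
  f(m,n)=\frac{(m-1)!}{n(n+1)\dotsm(n+m-1)}\prod_{h=1}^{m-1}\Bigl(1-\frac{u}{h}\Bigr)\prod_{h=n}^{n+m-1}\Bigl(1-\frac{v}{h}\Bigr)^{-1}.
 \]
 The first factor is at most $1/(m+n-1)$, and in each product the numbers $1/h$ add up to at most $H_m$.
 Thus the coefficient of $u^iv^j$ in $f(m,n)$ has absolute value at most $H_m^{i+j}/(m+n-1)$.
 That in $1/(n+u-v)$ has absolute value at most $2^{i+j}/n$.
 It follows that the coefficient of $u^iv^j$ in each of the two sums is $O(H_N^{i+j+1}/N)$, so both have regularized limit $0$.

 The remaining sum in \eqref{eq:summed} is
 \[
  \frac{1}{u}\sum_{n=1}^{N}\biggl(\frac{1}{n-v}-\frac{1}{n-(v-u)}\biggr)
  =\sum_{k=2}^{\infty}\zeta_{\le N}(k)\frac{v^{k-1}-(v-u)^{k-1}}{u},
 \]
 and the lemma follows from $\zeta_{\le N}(k)\rto\zeta(k)$.
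\end{proof}

\section{Generating functions for truncated sums}\label{sec:finite}
\subsection{Truncations of $G$ and $G^{\star}$}
We now compute in $\mathbb{Q}[[x,y,A,B,W]]$.
Set
\[
 (t_1,\dots,t_{2N})=\biggl(\frac{xW}{1},\frac{xW}{2},\dots,\frac{xW}{N},\frac{yW}{N},\dots,\frac{yW}{2},\frac{yW}{1}\biggr),
\]
and define
\[
 z_N(\bk)=\sum_{1\le p_1<\dots<p_r\le2N}t_{p_1}^{k_1}\dotsm t_{p_r}^{k_r},\qquad
 G_N=\sum_{\substack{\bk,\bl\\a\ge2}}z_N(\bk,a,\bl)A^{\dep\bk}B^{\dep\bl}.
\]
Define $z_N^{\star}(\bk)$ and $G_N^{\star}$ likewise, with $1\le p_1\le\dots\le p_r\le2N$.
The terms of $z_N(\bk)$ in which exactly $i$ of $p_1,\dots,p_r$ are at most $N$ add up to
\[
 \zeta_{\le N}(k_1,\dots,k_i)\zeta_{\le N}(k_r,\dots,k_{i+1})(xW)^{k_1+\dots+k_i}(yW)^{k_{i+1}+\dots+k_r},
\]
and the same is true with stars.
As there are only finitely many indices of each weight, Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:GN}
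 G_N\rto G,\qquad G_N^{\star}\rto G^{\star}.
\end{equation}

For $\alpha,\beta\in\{1,1\pm A,1\pm B\}$, put
\begin{align*}
 Q_N(\alpha)&=\prod_{i=1}^{2N}(1-\alpha t_i)=P_N(x\alpha W)P_N(y\alpha W),\\
 R_N(\alpha,\beta)&=\sum_{p=1}^{2N}t_p^2\prod_{i<p}(1-\alpha t_i)\prod_{i>p}(1-\beta t_i),
\end{align*}
where $i$ is always confined to $1\le i\le2N$.

\begin{lem}\label{lem:geometric}
 We have
 \[
  G_N=\frac{R_N(1-A,1-B)}{Q_N(1)},\qquad
  G_N^{\star}=\frac{Q_N(1)R_N(1+B,1+A)}{Q_N(1+A)Q_N(1+B)}.
 \]
\end{lem}

\begin{proof}
 Fix the position $p$ that carries the exponent $a$; summing over $a\ge2$ gives $t_p^2/(1-t_p)$.
 A component of $\bk$ placed at position $i$ contributes $A\sum_{k\ge1}t_i^k=At_i/(1-t_i)$, and a component of $\bl$ contributes $Bt_i/(1-t_i)$.

 In $G_N$, each position $i<p$ carries at most one component of $\bk$, and each position $i>p$ at most one component of $\bl$.
 Therefore
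 \begin{align*}
  G_N&=\sum_{p=1}^{2N}\frac{t_p^2}{1-t_p}\prod_{i<p}\biggl(1+\frac{At_i}{1-t_i}\biggr)\prod_{i>p}\biggl(1+\frac{Bt_i}{1-t_i}\biggr)\\
  &=\sum_{p=1}^{2N}\frac{t_p^2}{1-t_p}\prod_{i<p}\frac{1-(1-A)t_i}{1-t_i}\prod_{i>p}\frac{1-(1-B)t_i}{1-t_i}.
 \end{align*}
 The denominators in each term multiply to $Q_N(1)$, which proves the first identity.

 In $G_N^{\star}$, each position $i\le p$ carries any number of components of $\bk$, and each position $i\ge p$ any number of components of $\bl$.
 Therefore
 \begin{align*}
  G_N^{\star}&=\sum_{p=1}^{2N}\frac{t_p^2}{1-t_p}\prod_{i\le p}\biggl(1-\frac{At_i}{1-t_i}\biggr)^{-1}\prod_{i\ge p}\biggl(1-\frac{Bt_i}{1-t_i}\biggr)^{-1}\\
  &=Q_N(1)\sum_{p=1}^{2N}t_p^2\prod_{i\le p}\frac{1}{1-(1+A)t_i}\prod_{i\ge p}\frac{1}{1-(1+B)t_i}.
 \end{align*}
 Putting the last sum over the common denominator $Q_N(1+A)Q_N(1+B)$ proves the second identity.
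\end{proof}

\begin{lem}\label{lem:split}
 We have
 \[
  R_N(\alpha,\beta)=(xW)^2S_N(x\alpha W,x\beta W)Q_N(\beta)+(yW)^2S_N(y\beta W,y\alpha W)Q_N(\alpha).
 \]
\end{lem}

\begin{proof}
 For $1\le m\le N$, the terms of $R_N(\alpha,\beta)$ with $p=m$ and $p=2N+1-m$ are
 \[
  \frac{(xW)^2}{m^2}\cdot P_{m-1}(x\alpha W)\cdot\frac{Q_N(\beta)}{P_m(x\beta W)}
  \quad\text{and}\quad
  \frac{(yW)^2}{m^2}\cdot\frac{Q_N(\alpha)}{P_m(y\alpha W)}\cdot P_{m-1}(y\beta W)
 \]
 respectively.
 Now sum over $m$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Lemma~\ref{lem:reg} gives $Q_N(\alpha)\rto\Gamma_{x,y}(\alpha W)^{-1}$.
 By Lemmas~\ref{lem:norlund} and \ref{lem:split}, we thus have $R_N(\alpha,\beta)\rto R(\alpha,\beta)$, where
 \begin{align*}
  R(\alpha,\beta)&=\frac{yW}{\beta}\cdot\frac{\psi_1(y\alpha W)-\psi_1(y(\alpha-\beta)W)}{\Gamma_{x,y}(\alpha W)}\\
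  &\quad+\frac{xW}{\alpha}\cdot\frac{\psi_1(x\beta W)-\psi_1(x(\beta-\alpha)W)}{\Gamma_{x,y}(\beta W)}.
 \end{align*}
 Since regularized limits are unique, \eqref{eq:GN} and Lemma~\ref{lem:geometric} yield
 \begin{align*}
  G&=\Gamma_{x,y}(W)R(1-A,1-B),\\
  G^{\star}&=\frac{\Gamma_{x,y}((1+A)W)\Gamma_{x,y}((1+B)W)}{\Gamma_{x,y}(W)}R(1+B,1+A).
 \end{align*}
 In both cases $\alpha-\beta=B-A$, and these are the two asserted identities.
\end{proof}

\begin{rem}\label{rem:schur}
 The sum formula of \cite{BKSYY} on which the original proof rests comes out of the same computation.
 The Schur multiple zeta value of anti-hook type attached to $\bk$, $\bl$, and $a\ge2$ is the sum of $m_1^{-k_1}\dotsm m_r^{-k_r}n_1^{-l_1}\dotsm n_s^{-l_s}p^{-a}$ over the positive integers with $m_1<\dots<m_r<p$ and $n_1\le\dots\le n_s\le p$.
 Restrict to $p\le N$, multiply by $A^rB^sW^{\lvert\bk\rvert+a+\lvert\bl\rvert}$, and sum over $\bk$, $\bl$, and $a$.
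 As in Lemma~\ref{lem:geometric}, the result is
 \[
  \sum_{p=1}^{N}\frac{(W/p)^2}{1-W/p}\cdot\frac{P_{p-1}((1-A)W)}{P_{p-1}(W)}\cdot\frac{P_p(W)}{P_p((1+B)W)}
  =W^2S_N((1-A)W,(1+B)W).
 \]
 By Lemma~\ref{lem:norlund}, the coefficient of $A^rB^sW^w$ tends to $\binom{w-1}{s}\zeta(w)$ whenever $w\ge r+s+2$, which is the anti-hook sum formula.
\end{rem}

\end{document}
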